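# Multi-Antenna Successive Decoding without Time Sharing: Max-Min Throughput and the Complexity of User Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Successive interference cancellation (SIC) in the uplink (UL) and dirty paper coding (DPC) in the downlink (DL) achieve the capacity regions of multi-antenna systems when several user orders are time shared. With a single order, it has been open how much rate is lost and how well the order can be chosen in polynomial time. In this paper, we answer both questions up to constant factors for the max-min throughput of $K$ single-antenna users served by an $M$-antenna access point (AP). First, we show that the joint design of the order and the powers is NP-hard to approximate within any factor below $4/3$. Next, we show that some single order achieves $C/4-5\log_2C-25$ bps/Hz per user, where $C\ge1$ is the symmetric capacity, whereas no fraction of $C$ above $1/2$ can be guaranteed. Furthermore, we give a deterministic polynomial-time design that achieves a constant fraction of $C$ at every signal-to-noise ratio (SNR). No constant depends on $K$, $M$ or the channels. The construction balances the users over a sequence of power layers and then rounds this allocation by Kadison–Singer type theorems.

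## I. Introduction

Non-orthogonal multiple access with a multi-antenna AP has become a standard way to serve many users in one frequency band. In the UL, the AP decodes the users one at a time with minimum-mean-square-error (MMSE) receive beamforming and subtracts each decoded signal. Each decoding order attains a vertex of the capacity region [1], [2]. Other boundary points in general need time sharing between orders, or the splitting of users into several streams [3]. By duality, DPC in the DL has the same structure [4], [5]. A system that uses one codeword per user and one order must therefore choose among $K!$ orders, jointly with the transmit powers.

It is worth noting that each half of this problem is easy. For fixed powers, the greedy V-BLAST rule maximizes the minimum signal-to-interference-plus-noise ratio (SINR) [6]. For a fixed order, the optimal powers and beamformers can be computed efficiently [7]. The joint problem was studied by Schubert and Boche [7] and by Fung, Yu and Lim [8], who proposed a polynomial-time ordering algorithm for power minimization. An order improvement procedure for more general networks appears in [9]. Convex optimization over the capacity region certifies an order as optimal when the solution needs no time sharing, but time sharing is needed on some channels (see e.g. [10]). To the best of our knowledge, no hardness result or constant-factor guarantee was known for the joint problem on arbitrary channels, and no constant bound was known on its loss relative to capacity.

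In this paper, we show that the max-min throughput problem has a constant-factor approximation algorithm and, unless P = NP, no approximation scheme. We also show that at high rates the worst-case ratio between the single-order throughput and the symmetric capacity lies between $1/4$ and $1/2$. The main difficulty is that the guarantee must hold for every user, whatever the dimension. We handle it in two steps. First, a monotone iteration in the spirit of Yates [11] spreads the users fractionally over power layers. Then, each user is moved to one layer while the accumulated interference is controlled in all layers at once. The second step uses two successors [13], [14] of the Marcus–Spielman–Srivastava theorem [12], together with a matrix Hardy inequality proved below. It also uses the known devices of repeated halving (see e.g. [15]) and Naimark complements [16].

Sections II and III give the model and the problem. Section IV studies the complexity and the throughput of the optimal solution. Section V gives the polynomial-time design. Section VI presents an example that limits any general guarantee, and Section VII concludes.

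*Notation*: Logarithms have base 2. We write $\mathbf A\preceq\mathbf B$ if $\mathbf B-\mathbf A$ is positive semi-definite. The symbol $\|\cdot\|$ is the Euclidean or spectral norm, $\mathbf e_i$ is a standard unit vector, and $\oplus$ and $\otimes$ are concatenation and the Kronecker product. The Gram matrix of vectors $\mathbf u_i$ has entries $\mathbf u_i^H\mathbf u_j$, and its norm equals that of $\sum_i\mathbf u_i\mathbf u_i^H$.

## II. System Model

Consider $K$ users with nonzero channels $\mathbf h_k\in\mathbb C^M$. The AP receives
$$\mathbf y=\sum_{k=1}^K\sqrt{p_k}\,\mathbf h_ks_k+\mathbf n,$$
where the symbols $s_k\sim\mathcal{CN}(0,1)$ and the noise $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent. The power vector $\mathbf p\ge\mathbf 0$ lies in a set $\mathcal P$, defined either by positive individual limits or by a positive limit on $\sum_kp_k$.

An order is a total order $\prec$ on the users. The AP decodes from the highest user to the lowest, so user $k$ is disturbed only by the users $j\prec k$. Its SINR is
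$$\gamma_k=p_k\mathbf h_k^H\Big(\mathbf I+\sum_{j\prec k}p_j\mathbf h_j\mathbf h_j^H\Big)^{-1}\mathbf h_k.\tag{1}$$
Under a sum-power constraint, DPC in the DL achieves the same SINR vectors with the order reversed [4]. All our results therefore also apply to the DL.

For a positive definite $\mathbf Q$ and a set $J$ of users with positive powers, the matrix inversion lemma gives
$$\mathbf h_k^H\Big(\mathbf Q+\sum_{j\in J}p_j\mathbf h_j\mathbf h_j^H\Big)^{-1}\mathbf h_k=\min_{\mathbf x}\Big\{\Big\|\mathbf Q^{-1/2}\Big(\mathbf h_k+\sum_{j\in J}x_j\mathbf h_j\Big)\Big\|^2+\sum_{j\in J}\frac{|x_j|^2}{p_j}\Big\}.\tag{2}$$

We will use the following consequence. Split the users below $k$ into $J_0$ and $J_1$. Suppose that $\mathbf I+\sum_{j\in J_0}p_j\mathbf h_j\mathbf h_j^H\preceq a\mathbf Q$, and that the unit vectors along $\mathbf Q^{-1/2}\mathbf h_j$, $j\in J_1\cup\{k\}$, have a Gram matrix $\succeq\mu\mathbf I$. Applying (2) to $a\mathbf Q$ and $J_1$, and dropping the last sum, we obtain
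$$\gamma_k\ge\frac{\mu}{a}\,p_k\mathbf h_k^H\mathbf Q^{-1}\mathbf h_k.\tag{3}$$

## III. Problem Formulation

Our goal is to choose the order and the powers so that the smallest throughput is as large as possible:
$$\begin{aligned}\mathop{\mathtt{Maximize}}_{\prec,\ \mathbf p}\quad&\min_{1\le k\le K}\log(1+\gamma_k)\\ \mathtt{Subject\ to}\quad&\mathbf p\in\mathcal P.\end{aligned}\tag{4}$$
Denote the optimal value by $R^*$. Let $f_{\mathbf P}(S)=\log\det(\mathbf I+\sum_{k\in S}P_k\mathbf h_k\mathbf h_k^H)$. The capacity region at powers $\mathbf P$ consists of the rate vectors with
$$\sum_{k\in S}R_k\le f_{\mathbf P}(S),\qquad\forall S\subseteq\{1,\dots,K\}.\tag{5}$$
Hence $R^*$ is at most the symmetric capacity
$$C=\max_{\mathbf P\in\mathcal P}\ \min_{S\ne\emptyset}\frac{f_{\mathbf P}(S)}{|S|}.\tag{6}$$

Note that alternating between power control and ordering does not solve (4). For fixed powers, the sum of the rates is the same in every order. Once the powers equalize the SINRs in some order, no reordering can raise the minimum, so the alternation stops there.

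## IV. Optimal Solution

In this section, we first show that the optimal solution to problem (4) is hard to approximate. We then compare its value with $C$.

### A. Complexity

In all complexity statements, the channels and the power limits are rational.

**Theorem 4.1.** *For every $\epsilon>0$, it is NP-hard to approximate $R^*$ within a factor $4/3-\epsilon$, under either type of power constraint and even if $K=M$. Moreover, for every fixed integer $a\ge1$, it is NP-hard to approximate within a factor $2^{K^a}$ the least total power at which some order meets a common SINR target.*

*Proof:* See Appendix A.

### B. Throughput

**Theorem 4.2.** *For all $K$, $M$, channels and power limits with $C\ge1$,*
$$R^*\ge\frac C4-5\log C-25.$$

The proof needs three lemmas, which are also the basis of Section V.

First, we build a fractional allocation. Fix powers $\mathbf P$ and positive rates $R_k$ satisfying (5), and fix $b\in(1,2]$. Given integers $d_k$, called deadlines, define for each layer $s=0,1,\dots$
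$$p_k(s)=P_kb^{\min\{s-d_k,0\}},\qquad\mathbf Q_s=\mathbf I+\sum_kp_k(s)\mathbf h_k\mathbf h_k^H,$$
$$\tau_k(s)=p_k(s)\mathbf h_k^H\mathbf Q_s^{-1}\mathbf h_k,\qquad\rho_k=(\log b)\sum_{s=1}^{d_k}\tau_k(s).$$
Thus each user's power grows geometrically until its deadline, and $\rho_k$ measures its share of the layers. Since $\mathbf Q_s\preceq\mathbf Q_{s+1}\preceq b\mathbf Q_s$, we have
$$0<\tau_k(0)\le\tau_k(1)\le\dots\le\tau_k(d_k)\le1.\tag{7}$$

Let $\eta=(b-1)\min\{1,R_1,\dots,R_K\}/8$. Let $L$ be the least positive integer with $b^{-L}\sum_kP_k\|\mathbf h_k\|^2\le\eta$, and put $T=(K+1)L$.

**Lemma 4.1.** *Start from $d_1=\dots=d_K=T$. While some user has $\rho_k<R_k/b^2$, decrease its deadline by one. Then no deadline ever reaches $L$. In particular, the iteration stops within $K^2L$ steps with $\rho_k\ge R_k/b^2$ for all $k$.*

*Proof:* See Appendix B.

Next, we state the rounding step. Suppose that each user has a finite set of *options*. Option $o$ has a layer $s_o\in\{1,\dots,T\}$, two vectors $\mathbf u_o$ and $\mathbf v_o$, and a weight $z_o\ge0$. The weights of each user sum to one. We require, for some $\delta\le1$,
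$$\|\mathbf u_o\|\le1,\qquad\sum_oz_o\mathbf u_o\mathbf u_o^H\preceq\delta\mathbf I,\tag{8}$$
$$\mathbf v_o^H\mathbf Q_{s_o}^{-1}\mathbf v_o\le1,\qquad\sum_{o:\,s_o\le s}z_o\mathbf v_o\mathbf v_o^H\preceq\mathbf Q_s\quad\forall s.\tag{9}$$

**Lemma 4.2.** *Assume (8) and (9). Let $0<\epsilon\le1/4$, and let $N$ be the least power of two with $N\ge2^{17}/\epsilon^2$. There is a list $\mathcal L$ of options, with repetitions allowed, that has at least $(1-\epsilon)N$ entries for each user and satisfies*
$$\sum_{o\in\mathcal L}\mathbf u_o\mathbf u_o^H\preceq(\delta+\epsilon)N\,\mathbf I,\qquad\sum_{o\in\mathcal L:\,s_o\le s}\mathbf v_o\mathbf v_o^H\preceq14N\,\mathbf Q_s\quad\forall s.\tag{10}$$
*For $\epsilon=1/4$, the list can be found in deterministic polynomial time.*

*Proof:* See Appendix C.

Last, we construct options by grouping $n$ consecutive layers into a slot. Let $\lambda=b^n\ge2$ and $0<\epsilon\le1/4$. An option of user $k$ is a pair $o=(k,t)$ such that $t\ge0$ is a multiple of $n$, $t+n\le d_k$, and
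$$\tau_k(t)\ge\epsilon\max\{\tau_k(t+n),\ b^{t+n-d_k}\}.\tag{11}$$
Let $Z_k$ be the sum of $\tau_k(t)$ over the options of user $k$. Define
$$s_o=t+n,\quad z_o=\frac{\tau_k(t)}{Z_k},\quad q_o=\frac{\epsilon\,p_k(t+n)}{\tau_k(t)},\quad\mathbf v_o=\sqrt{q_o}\,\mathbf h_k,\quad\mathbf u_o=\mathbf e_t\otimes\frac{\mathbf Q_t^{-1/2}\mathbf h_k}{\|\mathbf Q_t^{-1/2}\mathbf h_k\|}.\tag{12}$$

**Lemma 4.3.** *Suppose that $1\le Z\le\min_k\rho_k/\log\lambda-2-4\epsilon$. Then $Z_k\ge Z$ for all $k$, conditions (8) and (9) hold with $\delta=1/Z$, and every option $o=(k,t)$ satisfies*
$$q_o\le P_k,\qquad q_o\mathbf h_k^H\mathbf Q_t^{-1}\mathbf h_k=\epsilon\lambda.\tag{13}$$

*Proof:* See Appendix D.

If every user takes one listed option, the second bound in (10) controls the interference from lower slots. It remains to choose the options so that the users in a common slot can be separated spatially. This is done in Appendix E, which completes the proof of Theorem 4.2.

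## V. Suboptimal Design

The last selection in the proof of Theorem 4.2 is non-constructive, and the bound is useful only for large $C$. In this section, we give a polynomial-time design for all rates. Throughout, $b=2$ and $\epsilon=1/4$, so that $N=2^{21}$ in Lemma 4.2.

### A. Low Rates

At low rates, the users in a common layer can treat each other as noise. The resulting guarantee applies to every point of the capacity region.

**Proposition 5.1.** *Given $\mathbf P$ and rates satisfying (5), one can find in polynomial time an order and powers $\mathbf p\le\mathbf P$ with*
$$\log(1+\gamma_k)\ge2^{-30}\min\{R_k,1\},\qquad\forall k.$$

*Proof:* See Appendix F.

### B. High Rates

At high rates, we divide each slot into a constant number of sub-slots. The next lemma is an algorithmic form of the Feichtinger partition theorem, whose existence part is known [12], [16].

**Lemma 5.1.** *For every $B\ge1$ there is an integer $D(B)$ with the following property. Unit vectors whose Gram matrix is $\preceq B\mathbf I$ can be split in polynomial time into $D(B)$ classes, each with a Gram matrix $\succeq\frac12\mathbf I$.*

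*Proof:* See Appendix G.

Set $D=D(2N)$, which is an absolute constant. Table I summarizes the complete design.

**Table I. Algorithm I: Approximate Solution of Problem (4)**

- a) Find rational $\mathbf P\in\mathcal P$ and $R\ge C/2$ such that (5) holds with $R_1=\dots=R_K=R$.
- b) If $R<2^{10}D$, return the solution of Proposition 5.1.
- c) Otherwise, set $n=D\lfloor R/(16D)\rfloor$ and $\theta=2^{n/D}$, and proceed as follows.
  1. Compute the deadlines by Lemma 4.1 and the options by (11) and (12).
  2. Apply Lemma 4.2, and keep any one listed option for each user.
  3. Split the kept vectors $\mathbf u_o$ into classes $1,\dots,D$ by Lemma 5.1.
  4. If user $k$ has option $o=(k,t)$ and class $i$, set $p_k=q_o\theta^{i-D}/(14N)$.
  5. Order the users by increasing $t$ and then by increasing $i$, breaking ties arbitrarily.

**Theorem 5.1.** *There is an absolute constant $c>0$ such that, for all $K$, $M$, channels and power limits, Algorithm I returns a feasible solution to problem (4) with value at least $cC\ge cR^*$. On rational inputs it runs in deterministic polynomial time.*

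*Proof:* See Appendix H.

## VI. Numerical Example

In this section, a closed-form example shows that the coefficient $1/4$ in Theorem 4.2 cannot be replaced by any number above $1/2$. Let $K=M+1$, $\mathbf h_k=\mathbf e_k$ for $k\le M$, and $\mathbf h_K=\sum_{k\le M}\mathbf e_k$. Give each user the power limit $P\ge1$.

Any set of at most $M$ of these channels has a positive integer Gram determinant. Hence $f_{\mathbf P}(S)\ge\min\{|S|,M\}\log P$, and
$$C\ge\frac M{M+1}\log P.$$

Now suppose that all SINRs are at least $\gamma>0$, so that $p_j\ge\gamma/M$ for all $j$. The channels satisfy a linear relation with coefficients $\pm1$. By (2), the highest user $k$ has $\gamma\le p_k\sum_{j\ne k}1/p_j\le PM^2/\gamma$. Therefore
$$R^*\le\log(1+M\sqrt P),\qquad\limsup_{P\to\infty}\frac{R^*}C\le\frac{M+1}{2M}.$$
The same bound on the limit holds under a sum-power limit $KP$.

The relation also shows that power control is necessary. If all users transmit at full power, the highest user has SINR at most $M$ in every order, including the V-BLAST order. Table II evaluates these bounds.

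**Table II. Throughput Bounds in bps/Hz for $M=8$**

| $P$ | $C$ | Best single order | Best order at full power |
|---|---|---|---|
| $2^{10}$ | $\ge8.88$ | $\le8.01$ | $\le3.17$ |
| $2^{20}$ | $\ge17.77$ | $\le13.01$ | $\le3.17$ |
| $2^{40}$ | $\ge35.55$ | $\le23.01$ | $\le3.17$ |

## VII. Conclusion

This paper has examined joint user ordering and power control for multi-antenna SIC and DPC. A single order, computable in polynomial time, always achieves a constant fraction of the symmetric capacity, while approximating the best single order within a factor below $4/3$ is NP-hard. At high rates, the worst-case fraction achieved by the best order lies between $1/4$ and $1/2$. We have not determined the exact constants, and the constant in Theorem 5.1 is too small to be of practical use. It also remains open whether a constant fraction is achievable for rate vectors whose entries are both unbounded and widely different.

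## Appendix

We use two results from the literature.

**Fact 1** (Ezeunala and Jiang [13, Theorem 1.1]). *Given rational Hermitian matrices $\mathbf A_i$ of rank at most one, a deterministic polynomial-time algorithm finds signs $\sigma_i$ with $\|\sum_i\sigma_i\mathbf A_i\|\le13\|\sum_i\mathbf A_i^2\|^{1/2}$.*

The existence of such signs was proved earlier in [17]. Suppose that $\|\boldsymbol\psi_i\|^2\le\alpha$ and $\sum_i\boldsymbol\psi_i\boldsymbol\psi_i^H\preceq\beta\mathbf I$. Applying Fact 1 to rational approximations of the $\boldsymbol\psi_i$ gives signs with
$$\Big\|\sum_i\sigma_i\boldsymbol\psi_i\boldsymbol\psi_i^H\Big\|\le14\sqrt{\alpha\beta}.\tag{14}$$
Inverse-polynomial accuracy is enough in each algorithmic use below.

**Fact 2** (Xu, Xu and Zhu [14]). *Let $m\ge2$ and $0\le\alpha\le(m-1)^2/m$. Let $\mathbf w_k$ be independent random vectors with finite support such that $\sum_kE[\mathbf w_k\mathbf w_k^H]\preceq\mathbf I$, $E\|\mathbf w_k\|^2\le\alpha$ and ${\rm rank}\,E[\mathbf w_k\mathbf w_k^H]\le m$. Then some outcome satisfies*
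$$\Big\|\sum_k\mathbf w_k\mathbf w_k^H\Big\|\le\Big(\sqrt{1-\frac\alpha{m-1}}+\sqrt\alpha\Big)^2.$$

### A. Proof of Theorem 4.1

We reduce from three-dimensional matching, which is NP-complete [18]. The input consists of disjoint sets $\mathcal X,\mathcal Y,\mathcal Z$ of size $m$ and a set of triples $\mathcal E\subseteq\mathcal X\times\mathcal Y\times\mathcal Z$. The question is whether there are $m$ disjoint triples. Let $\mathcal E_l$ be the set of triples containing $l\in\mathcal Z$. We may assume that each $\mathcal E_l$ is nonempty.

Index the antennas by $\mathcal X\cup\mathcal Y\cup\mathcal Z\cup\mathcal E$, and let $\omega\ge2$ be an integer. Create one user for each triple $\alpha=(i,j,l)$, one for each $i\in\mathcal X$, and two users $l',l''$ for each $l\in\mathcal Z$. Writing $i(\alpha)$ for the first entry of $\alpha$, set
$$\mathbf h_\alpha=\mathbf e_i+\omega^{-1}\mathbf e_j+\omega^{-2}\mathbf e_\alpha,\qquad\mathbf h_i=\mathbf e_i,$$
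$$\mathbf h_{l'}=\sum_{\alpha\in\mathcal E_l}\mathbf e_{i(\alpha)}+\omega^{-2}\mathbf e_l,\qquad\mathbf h_{l''}=\sum_{\alpha\in\mathcal E_l}\mathbf h_\alpha-\mathbf h_{l'}.$$
The power limit is $\omega^6$ for the users in $\mathcal X$ and $\omega^8$ for the others. We have $K=M=|\mathcal E|+3m\ge4$ and $\|\mathbf h_k\|^2\le3K^2$ for all $k$. Let $\mathbf H$ be the channel matrix. By (2), $\gamma_k/p_k$ is the minimum of
$$V(\mathbf x)=\|\mathbf H\mathbf x\|^2+\sum_{j\prec k}|x_j|^2/p_j$$
over the vectors $\mathbf x$ that have $x_k=1$ and vanish above $k$.

**Lemma A.1.** *If there is a perfect matching $\mathcal M$, then all SINRs can be made at least $\omega^4/3$.*

*Proof:* Put the users of $\mathcal M$ lowest, with power $\omega^4$. Put those of $\mathcal X$ next, with power $\omega^6$, and all others highest, with power $\omega^8$.

If $k\in\mathcal M$, coordinate $i(k)$ of $\mathbf H\mathbf x$ equals one, so $V\ge1$.

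If $k=i\in\mathcal X$, take the triple $\alpha=(i,j,l)\in\mathcal M$. Coordinates $i$ and $j$ give $V\ge|1+x_\alpha|^2+\omega^{-2}|x_\alpha|^2\ge\omega^{-2}/2$.

Otherwise, $k\in(\mathcal E_l\setminus\mathcal M)\cup\{l',l''\}$ for some $l$. Coordinate $\beta\in\mathcal E_l$ of $\mathbf H\mathbf x$ is $\omega^{-2}(x_\beta+x_{l''})$, and coordinate $l$ is $\omega^{-2}(x_{l'}-x_{l''})$. Take $\alpha\in\mathcal E_l\cap\mathcal M$. If $k\ne l''$, then for the appropriate sign,
$$\omega^4V\ge|x_\alpha|^2+|x_\alpha+x_{l''}|^2+|1\pm x_{l''}|^2\ge1/3.$$
If $k=l''$, the first two terms alone give $\omega^4V\ge1/2$. In all cases $p_kV\ge\omega^4/3$. ∎

**Lemma A.2.** *Let $\kappa\ge1$ and $\gamma=3K^3\sqrt\kappa\,\omega^3\le\omega^4$. Suppose that some order achieves $\gamma_k\ge\gamma$ for all $k$, with powers at most $\kappa$ times the limits. Then there is a perfect matching.*

*Proof:* Call user $k$ *weak* if $p_k\le K\kappa\omega^8/\gamma$. Let $\mathbf x\ne\mathbf 0$ be an integer vector with entries of modulus at most $K$, and let $k$ be the highest user in its support. Every power is at least $\gamma/(3K^2)$. Evaluating $V$ at $\mathbf x/x_k$ therefore gives
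$$\gamma\le p_k\big(\|\mathbf H\mathbf x\|^2+3K^5/\gamma\big).$$
Since $\omega^2\le\gamma\le\omega^4$ and $\gamma^2=9K^6\kappa\omega^6$, this has two consequences.

- (i) If $\|\mathbf H\mathbf x\|^2\le3K^2\omega^{-2}$, then $p_k\ge\gamma\omega^2/(6K^5)$, so $k$ is not weak.
- (ii) If $\|\mathbf H\mathbf x\|^2\le3K^2\omega^{-4}$, then in addition $p_k\ge\gamma^2/(6K^5)>\kappa\omega^6$, so $k\notin\mathcal X$.

Fix $l$. Use the relation $\mathbf h_{l'}+\mathbf h_{l''}=\sum_{\alpha\in\mathcal E_l}\mathbf h_\alpha$ in $V$ for its highest user. This gives $\gamma\le\kappa\omega^8\sum_j1/p_j$, where $j$ runs over the other users of the relation. Hence some user in $\mathcal E_l\cup\{l',l''\}$ is weak.

User $l''$ is not weak by (i), because $\|\mathbf h_{l''}\|^2\le3K^2\omega^{-2}$. Next consider $\mathbf h_{l'}-\sum_{\alpha\in\mathcal E_l}\mathbf h_{i(\alpha)}=\omega^{-2}\mathbf e_l$. By (ii), its highest user is $l'$, and by (i) this user is not weak. Thus every $\mathcal E_l$ contains a weak triple.

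Let $\alpha\ne\beta$ be weak triples. If they share their element of $\mathcal X$, then $\|\mathbf h_\alpha-\mathbf h_\beta\|^2\le4\omega^{-2}$, contradicting (i). If they share their element of $\mathcal Y$, then
$$\mathbf h_\alpha-\mathbf h_\beta-\mathbf h_{i(\alpha)}+\mathbf h_{i(\beta)}=\omega^{-2}(\mathbf e_\alpha-\mathbf e_\beta).$$
By (i) and (ii), the highest user here is neither weak nor in $\mathcal X$, which is impossible. One weak triple from each $\mathcal E_l$ therefore forms a perfect matching. ∎

For the sum-power constraint, replace $\mathbf h_i$ by $\mathbf e_i/\omega$ for $i\in\mathcal X$. This only rescales the powers of these users, and it makes every individual limit $\omega^8$. Impose the total limit $K\omega^8$ instead. Then Lemma A.1 still applies, and Lemma A.2 applies with $\kappa=K$.

Take $\omega=K^r$ for a fixed integer $r\ge5$. Under either constraint, $R^*\ge(4r-1)\log K$ if there is a perfect matching, and $R^*\le(3r+5)\log K$ otherwise. The ratio tends to $4/3$ as $r$ grows.

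For power minimization, use the rescaled channels, $\omega=2^{K^a}K^5$ and the target $\omega^4/3$. If there is a perfect matching, total power $K\omega^8$ suffices. Otherwise, apply Lemma A.2 with $\kappa=\omega^2/(100K^6)$, for which $\gamma=0.3\,\omega^4$. It shows that the total power must exceed $\kappa\omega^8$. Since $\kappa/K>2^{K^a}$ and all numbers have polynomially many bits, Theorem 4.1 follows. ∎

### B. Proof of Lemma 4.1

We have $\tau_k(s)=x/(1+x)$, where $x=p_k(s)\mathbf h_k^H(\mathbf Q_s-p_k(s)\mathbf h_k\mathbf h_k^H)^{-1}\mathbf h_k$. Decreasing $d_k$ by one therefore multiplies $\rho_k$ by at most $b$. Decreasing another deadline increases each $\mathbf Q_s$, so it cannot increase $\rho_k$. It follows that every user with $d_k<T$ satisfies $\rho_k\le R_k/b$.

Suppose that some deadline reaches $L$, and consider the first time this happens. The sorted deadlines, followed by $T$, have $K$ consecutive gaps with sum $KL$. Let $s^*$ be the lower end of a gap of length at least $L$, and let $S=\{k:d_k\le s^*\}$. Then $S$ is nonempty, its users have $d_k<T$, and all other users have $d_k\ge s^*+L$.

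Define $\mathbf Q^S_s$ like $\mathbf Q_s$, but with only the users of $S$. The choice of $L$ gives $\log\det\mathbf Q_0^S\le2\eta$ and $\mathbf Q_s\preceq(1+\eta)\mathbf Q^S_s$ for $s\le s^*$. For $1\le s\le s^*$, put
$$\mathbf A_s=(\mathbf Q_s^S)^{-1/2}\Big(\sum_{k\in S:\,d_k\ge s}p_k(s)\mathbf h_k\mathbf h_k^H\Big)(\mathbf Q_s^S)^{-1/2},$$
so that $\mathbf 0\preceq\mathbf A_s\preceq\mathbf I$. By convexity, $-\log(1-(1-1/b)x)\le x\log b$ on $[0,1]$. Hence
$$\log\frac{\det\mathbf Q^S_s}{\det\mathbf Q^S_{s-1}}=-\log\det\big(\mathbf I-(1-1/b)\mathbf A_s\big)\le(\log b)\,{\rm Tr}\,\mathbf A_s\le(1+\eta)(\log b)\sum_{k\in S:\,d_k\ge s}\tau_k(s).$$

Sum over $s$, and write $R_S=\sum_{k\in S}R_k$. Using the definition of $\eta$ and $b\le2$, we obtain
$$f_{\mathbf P}(S)\le2\eta+\frac{1+\eta}bR_S\le\Big(\frac{b-1}4+1-\frac{7(b-1)}{16}\Big)R_S<R_S.$$
This contradicts (5). ∎

### C. Proof of Lemma 4.2

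First, we express the $T$ conditions on the partial sums as one spectral condition. The normalization in (9) is that of online leverage scores [19]. For $1\le s\le T$, let
$$\tilde{\mathbf Q}_s=\mathbf Q_s+\sum_{o:\,s_o\le s}z_o\mathbf v_o\mathbf v_o^H,\qquad\mathbf D_s=\tilde{\mathbf Q}_s-\tilde{\mathbf Q}_{s-1},\qquad\boldsymbol\Delta_s=\tilde{\mathbf Q}_s^{-1}-\tilde{\mathbf Q}_{s+1}^{-1},$$
with the conventions $\tilde{\mathbf Q}_0=\mathbf 0$ and $\tilde{\mathbf Q}_{T+1}^{-1}=\mathbf 0$. Then $\mathbf Q_s\preceq\tilde{\mathbf Q}_s\preceq2\mathbf Q_s$, $\boldsymbol\Delta_s\succeq\mathbf 0$, and $\mathbf D_s\succeq\sum_{o:s_o=s}z_o\mathbf v_o\mathbf v_o^H$.

Define $\boldsymbol\phi_o\in(\mathbb C^M)^T$ to have $s$th block $\boldsymbol\Delta_s^{1/2}\mathbf v_o$ if $s\ge s_o$, and zero otherwise. By telescoping, $\|\boldsymbol\phi_o\|^2=\mathbf v_o^H\tilde{\mathbf Q}_{s_o}^{-1}\mathbf v_o\le1$.

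**Lemma C.1** (matrix Hardy inequality). $\sum_oz_o\boldsymbol\phi_o\boldsymbol\phi_o^H\preceq6\mathbf I$.

*Proof:* For $\mathbf g=(\mathbf g_s)_s$, let $\mathbf y_s=\sum_{r\le s}\mathbf D_r^{1/2}\mathbf g_r$, and define $\mathbf F\mathbf g=(\boldsymbol\Delta_s^{1/2}\mathbf y_s)_s$. For $\mathbf x=(\mathbf x_s)_s$, let $\mathbf m_r=\sum_{s\ge r}\boldsymbol\Delta_s^{1/2}\mathbf x_s$. Then
$$\sum_oz_o|\boldsymbol\phi_o^H\mathbf x|^2=\sum_oz_o|\mathbf v_o^H\mathbf m_{s_o}|^2\le\sum_r\mathbf m_r^H\mathbf D_r\mathbf m_r=\|\mathbf F^H\mathbf x\|^2.$$
It thus suffices to bound $A=\|\mathbf F\mathbf g\|^2$ for $\|\mathbf g\|=1$. Summation by parts, with $\mathbf y_0=\mathbf 0$, gives
$$A=\sum_s\big(\mathbf y_s^H\tilde{\mathbf Q}_s^{-1}\mathbf y_s-\mathbf y_{s-1}^H\tilde{\mathbf Q}_s^{-1}\mathbf y_{s-1}\big)=\sum_s\Big(2\,{\rm Re}\,\mathbf g_s^H\mathbf D_s^{1/2}\tilde{\mathbf Q}_s^{-1}\mathbf y_{s-1}+\|\tilde{\mathbf Q}_s^{-1/2}\mathbf D_s^{1/2}\mathbf g_s\|^2\Big).$$
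The last terms sum to at most one, since $\mathbf D_s\preceq\tilde{\mathbf Q}_s$. For $s\ge2$, apply $\mathbf X\preceq(\mathbf I-\mathbf X)^{-1}-\mathbf I$ to $\mathbf X=\tilde{\mathbf Q}_s^{-1/2}\mathbf D_s\tilde{\mathbf Q}_s^{-1/2}$. This gives $\tilde{\mathbf Q}_s^{-1}\mathbf D_s\tilde{\mathbf Q}_s^{-1}\preceq\boldsymbol\Delta_{s-1}$. The Cauchy–Schwarz inequality now yields $A\le2\sqrt A+1$, so $A\le(1+\sqrt2)^2<6$. ∎

Next, for an option $o$ of user $k$, let $\boldsymbol\psi_o=\mathbf e_k\oplus\mathbf u_o\oplus\boldsymbol\phi_o$, so that $\|\boldsymbol\psi_o\|^2\le3$. The matrix $\mathbf W=\sum_oz_o\boldsymbol\psi_o\boldsymbol\psi_o^H$ has three diagonal blocks. The first equals $\mathbf I$, and the others are at most $\delta\mathbf I$ and $6\mathbf I$. Since $\mathbf W\succeq\mathbf 0$, we have $\|\mathbf W\|\le8$.

Let $n_0$ be the number of options, and let $j_0$ be the least integer with $2^{j_0}\ge\max\{N,6n_0/\epsilon\}$. We construct lists $\mathcal L_j$ for $j=j_0,j_0-1,\dots,\log N$, and write $\mathbf W_j=2^{-j}\sum_{o\in\mathcal L_j}\boldsymbol\psi_o\boldsymbol\psi_o^H$. The first list contains $\lfloor2^{j_0}z_o\rfloor$ copies of each option, so $\|\mathbf W_{j_0}-\mathbf W\|\le\epsilon/2$.

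To form $\mathcal L_{j-1}$, apply (14) to $\mathcal L_j$ and keep the entries with positive sign. If $\|\mathbf W_j\|\le9$, then
$$\|\mathbf W_{j-1}-\mathbf W_j\|\le2^{-j}\cdot14\sqrt{3\cdot9\cdot2^j}\le73\cdot2^{-j/2}.$$
These errors sum to at most $177/\sqrt N\le\epsilon/2$. By induction, every $\mathbf W_j$ is within $\epsilon$ of $\mathbf W$, and in particular has norm at most 9.

Take $\mathcal L=\mathcal L_{\log N}$. The first diagonal block shows that each user has at least $(1-\epsilon)N$ entries. The second gives the first bound in (10). The third gives $\sum_{o\in\mathcal L}\boldsymbol\phi_o\boldsymbol\phi_o^H\preceq7N\mathbf I$.

Last, fix $s$ and $\mathbf m\in\mathbb C^M$. Let $\mathbf x$ have blocks $\boldsymbol\Delta_r^{1/2}\tilde{\mathbf Q}_s\mathbf m$ for $r\ge s$, and zero otherwise. Then $\|\mathbf x\|^2=\mathbf m^H\tilde{\mathbf Q}_s\mathbf m$, and $\boldsymbol\phi_o^H\mathbf x=\mathbf v_o^H\mathbf m$ whenever $s_o\le s$. Hence
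$$\sum_{o\in\mathcal L:\,s_o\le s}|\mathbf v_o^H\mathbf m|^2\le7N\,\mathbf m^H\tilde{\mathbf Q}_s\mathbf m\le14N\,\mathbf m^H\mathbf Q_s\mathbf m,$$
which is the second bound in (10). For $\epsilon=1/4$, all lists have $O(Kn_0)$ entries, so the construction takes polynomial time. ∎

### D. Proof of Lemma 4.3

Let $\mathcal T_k$ be the set of multiples $t\ge0$ of $n$ with $t+n\le d_k$. For all but at most $2n$ of the layers $1\le s\le d_k$, the number $n\lceil s/n\rceil$ lies in $\mathcal T_k$. By (7),
$$\rho_k\le(\log\lambda)\Big(2+\sum_{t\in\mathcal T_k}\tau_k(t)\Big).$$

We now bound the terms that (11) removes. Consider the $t\in\mathcal T_k$ with $\tau_k(t)<\epsilon\tau_k(t+n)$. Each has $\tau_k(t)<\epsilon$, and any two of them with $t<t'$ satisfy $\tau_k(t)<\epsilon\tau_k(t')$ by (7). Their terms therefore sum to at most $2\epsilon$. The terms with $\tau_k(t)<\epsilon b^{t+n-d_k}$ also sum to at most $2\epsilon$, because $\lambda\ge2$. Thus $Z_k\ge Z$.

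Condition (11) gives $q_o\le P_k$ and $\mathbf v_o^H\mathbf Q_{t+n}^{-1}\mathbf v_o=\epsilon\tau_k(t+n)/\tau_k(t)\le1$. The equality in (13) follows from $p_k(t+n)=\lambda p_k(t)$.

For the options of user $k$ with $s_o\le s$, the numbers $z_oq_o=\epsilon p_k(t+n)/Z_k$ are dominated by a geometric series with sum at most $2\epsilon p_k(s)\le p_k(s)$. This proves (9).

Finally, $\sum_oz_o\mathbf u_o\mathbf u_o^H$ is block diagonal. Its block for slot $t$ is at most $Z^{-1}\mathbf Q_t^{-1/2}(\sum_kp_k(t)\mathbf h_k\mathbf h_k^H)\mathbf Q_t^{-1/2}\preceq Z^{-1}\mathbf I$. This proves (8). ∎

### E. Proof of Theorem 4.2

The claimed bound is negative for $1\le C<36$, so assume $C\ge36$. Let $\mathbf P$ attain (6), and set $R_k=C$, $\epsilon=1/C$ and $b=1+\epsilon$. Lemma 4.1 gives $\rho_k\ge C/b^2\ge C-2$. Let $n$ be the largest integer with $n\log b\le(C-2)/(4+16\epsilon)$. Then
$$\log\lambda\ge\frac{(C-2)(1-4\epsilon)}4-1\ge\frac C4-\frac52.\tag{15}$$
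Lemma 4.3 applies with $Z=2+12\epsilon$. Since $36\epsilon\le1$, we have $\delta=1/Z\le(1-5\epsilon)/2$.

Apply Lemma 4.2, and keep exactly $m=\lceil(1-\epsilon)N\rceil$ entries for each user. The Gram matrix $\mathbf G$ of the kept vectors $\mathbf u_o$ has unit diagonal, and
$$\|\mathbf G\|\le\frac{1-3\epsilon}2N\le\frac m\xi,\qquad\text{where }\xi=\frac2{1-2\epsilon}\ge2.$$
Hence $\mathbf I-(\xi/m)\mathbf G$ is the Gram matrix of some vectors $\mathbf c_o$. They satisfy $\sum_o\mathbf c_o\mathbf c_o^H\preceq\mathbf I$ and $\|\mathbf c_o\|^2=1-\xi/m$.

Let each user $k$ independently pick one of its $m$ entries uniformly at random, and set $\mathbf w_k=\sqrt m\,\mathbf c_o$. Fact 2 applies with $\alpha=m-\xi\le m-2$. Let $\mathbf G'$ be the Gram matrix of the vectors $\mathbf u_o$ chosen in the resulting outcome, and let $\mu$ be its least eigenvalue. With $\nu=(\xi-1)/(m-1)$, we obtain
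$$m-\xi\mu\le\big(\sqrt\nu+\sqrt{m-\xi}\big)^2=m-\xi+\nu+2\sqrt{(\xi-1)(1-\nu)}\le m-\xi+2\sqrt{\xi-1}.$$
The last step uses $2\sqrt{1-\nu}\le2-\nu$ and $\xi\ge2$. Therefore
$$\mu\ge1-\frac{2\sqrt{\xi-1}}\xi=1-\sqrt{1-4\epsilon^2}\ge2\epsilon^2.$$

If user $k$ has chosen $o=(k,t)$, set $p_k=q_o/(14N)\le P_k$. Order the users by increasing $t$, breaking ties arbitrarily. The users in slots below $t$ have $s_o\le t$. By (10), their interference plus the noise is at most $2\mathbf Q_t$. Apply (3), taking for $J_1$ the users below $k$ in its own slot. With (13) and $N<2^{18}/\epsilon^2$, this gives
$$\gamma_k\ge\frac{2\epsilon^2}2\cdot\frac{\epsilon\lambda}{14N}\ge2^{-22}\epsilon^5\lambda.$$
By (15), $\log\gamma_k\ge C/4-5\log C-25$ for every $k$. ∎

### F. Proof of Proposition 5.1

Give zero power to the users with $R_k=0$, and replace each other $R_k$ by $\min\{R_k,1\}$. Lemma 4.1 with $b=2$ gives $\sum_{s=1}^{d_k}\tau_k(s)\ge R_k/4$.

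Take as options the pairs $o=(k,s)$ with $1\le s\le d_k$ and $\tau_k(s)\ge2^{s-d_k}R_k/16$. The excluded terms sum to at most $R_k/8$, so the remaining sum $Z_k$ is at least $R_k/8$. Set
$$s_o=s,\quad z_o=\frac{\tau_k(s)}{Z_k},\quad q_o=\frac{R_kp_k(s)}{16\tau_k(s)}\le P_k,\quad\mathbf v_o=\sqrt{q_o}\,\mathbf h_k,\quad\mathbf u_o=\mathbf 0.$$
Then $\mathbf v_o^H\mathbf Q_s^{-1}\mathbf v_o=R_k/16$ and $z_oq_o\le p_k(s)/2$. Summing a geometric series proves (9).

Apply Lemma 4.2, and keep one listed option for each user. Set $p_k=q_o/(14N)$, and order the users by increasing $s_o$. By (10), the interference plus noise for a user in layer $s$ is at most $2\mathbf Q_s$. Hence $\gamma_k\ge R_k/(448N)\ge2^{-30}R_k$. Since $\log(1+x)\ge x$ on $[0,1]$, the rate bound follows.

The integers $L$ and $T$ are polynomial in the input length. The quantities $\mathbf Q_s$, $\tau_k(s)$, $z_o$ and $q_o$ are rational with polynomially many bits. Square roots are needed only in the vectors passed to (14), where approximations suffice. The running time is thus polynomial. ∎

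### G. Proof of Lemma 5.1

Let $\mathbf G$ be the Gram matrix, and put $\alpha=1/1568$ and $D_1=\lceil2B/\alpha^2\rceil$. Every row satisfies $\sum_j|G_{ij}|^2=[\mathbf G^2]_{ii}\le B$.

First, we use the standard local search for paving non-negative matrices (cf. [20]). Color the indices arbitrarily with $D_1$ colors. Suppose that, for some $i$, the sum of $|G_{ij}|^2$ over the other indices $j$ of the same color exceeds $2B/D_1$. Move $i$ to a color for which this sum is at most $B/D_1$. Each move lowers the total weight of the monochromatic pairs by at least $B/D_1$. For $m$ vectors that total starts at no more than $mB$, so there are at most $mD_1$ moves.

Next, fix a color with Gram matrix $\mathbf G'$, and let $\mathbf A=((\mathbf G'-\mathbf I)^2)^{1/2}$. Then $\mathbf G'\succeq\mathbf I-\mathbf A$ and $\mathbf 0\preceq\mathbf A\preceq B\mathbf I$. Moreover, $A_{ii}\le([\mathbf A^2]_{ii})^{1/2}\le\sqrt{2B/D_1}\le\alpha$.

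Write $\mathbf A$ as a Gram matrix. By (14), a principal submatrix of norm at most $\beta$ can be split into two principal submatrices of norm at most $\beta/2+7\sqrt{\alpha\beta}$. For $\beta\ge1/2$, this is at most $3\beta/4$. After $r=\lceil\log_{4/3}(2B)\rceil$ rounds, every part of $\mathbf A$ has norm at most $1/2$, so the corresponding part of $\mathbf G'$ is $\succeq\frac12\mathbf I$. The lemma holds with $D(B)=2^rD_1$. ∎

### H. Proof of Theorem 5.1

If $R<2^{10}D$, Proposition 5.1 gives every user a rate of at least $2^{-40}R/D$.

Now let $R\ge2^{10}D$. We have $\rho_k\ge R/4$ and $\log\lambda=n\le R/16$, so Lemma 4.3 applies with $Z=1$. By (10), the Gram matrix of the kept vectors $\mathbf u_o$ is at most $2N\mathbf I$, so Lemma 5.1 applies. The resulting powers satisfy $p_k\le q_o\le P_k$.

Consider user $k$ in slot $t$ and class $i$. Since $\lambda=\theta^D$, (13) gives
$$p_k\mathbf h_k^H\mathbf Q_t^{-1}\mathbf h_k=\frac{\theta^i}{56N}.$$
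The noise and the lower slots contribute at most $2\mathbf Q_t$. By the bound on the Gram matrix, the lower classes in slot $t$ contribute at most $2N\cdot\frac{\theta^{i-1}}{56N}\mathbf Q_t$. The total is at most $3\theta^{i-1}\mathbf Q_t$. Apply (3) with $\mu=1/2$, taking for $J_1$ the users below $k$ in the same slot and class. This gives
$$\gamma_k\ge\frac\theta{336N}\ge2^{-30}\theta,\qquad\log\gamma_k\ge\frac R{16D}-31\ge\frac R{32D}.$$
Since $R\ge C/2$, both cases give the claimed value with $c=2^{-41}/D$.

It remains to check the running time. The function $\min_Sf_{\mathbf P}(S)/|S|$ is concave in $\mathbf P$. It can be evaluated to any given number of bits by bisection and submodular minimization, so the ellipsoid method maximizes it to that accuracy in polynomial time [2], [21]. It is at least $\min_kf_{\mathbf P}(\{k\})/K$, so polynomially many bits suffice for step a). The remaining steps take polynomial time by Lemmas 4.1, 4.2 and 5.1 and the bit-size observations in Appendix F. ∎
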